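\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=32mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\R^{d\times d}_{\mathrm{sym}}}
\newcommand{\SD}{\mathrm{SD}(d)}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Leb}{\mathcal{L}^d}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\LD}{\mathrm{LD}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
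\title[Regularity in non-convex Hencky plasticity]{On the regularity of relaxed minimizers in non-convex Hencky plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish partial regularity for relaxed minimizers of non-convex functionals
\[
\F[u]:=\int_\Omega f(\E u)\dd x,\qquad \E u:=\tfrac12(\nabla u+\nabla u^T),
\]
in every dimension. The integrand grows linearly in the deviatoric strain. Its growth in the divergence is given by an arbitrary coercive convex function, possibly with infinite values. The set of points at which the strain has a stable value is shown to be open, and there the minimizer is of class $\CC^{1,\alpha}$ and recovery sequences converge strongly. In particular, minimizers of strongly symmetric-quasiconvex Hencky energies in the Temam--Strang space are regular outside a closed null set.
\end{abstract}

\maketitle

\section{Introduction}

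Consider an elasto-plastic body that fills a bounded open set $\Omega\subset\R^d$, $d\ge2$, and undergoes a small displacement $u\colon\Omega\to\R^d$. In Hencky's model~\cite{Temam,FS} its equilibria minimize
\begin{equation}\label{eq:hencky}
\int_\Omega\varphi(\dev\E u)+\frac\kappa2(\div u)^2\dd x.
\end{equation}
Here $\kappa>0$, $\dev$ is the orthogonal projection of $\Sym$ onto the space $\SD$ of trace-free symmetric matrices, and $\varphi$ is convex with linear growth. Jesenko and Schmidt~\cite{JS} and Kosiba and Rindler~\cite{KR} developed the relaxation theory of the non-convex counterpart
\[
\F[u,\Omega]:=\int_\Omega f(\E u)\dd x
\]
of~\eqref{eq:hencky}, in which
\begin{equation}\label{eq:growth2}
m\bigl((\tr A)^2+|\dev A|\bigr)\le f(A)\le M\bigl(1+(\tr A)^2+|\dev A|\bigr).
\end{equation}
The minimizers of the relaxed problem lie in the space $\BD(\Omega)$ of functions of bounded deformation, so their strain $Eu$ is only a measure. It is then natural to ask where they are classical solutions.

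For the convex functional~\eqref{eq:hencky} the displacement is smooth in an open elastic zone; see Hardt and Kinderlehrer~\cite{HK}, Anzellotti and Giaquinta~\cite{AG}, and the work of Seregin presented in~\cite{FS}. Without convexity, Evans' partial regularity theorem~\cite{Evans} has been extended to integrands with linear growth in all directions: in $\mathrm{BV}$ by Gmeineder and Kristensen~\cite{GK19}, in $\BD$ by Gmeineder~\cite{Gm}, and under linear differential constraints by Irving, Li and Rai\c{t}\u{a}~\cite{ILR}. For quasiconvex integrands of the full gradient with lower growth exponent $1$ and upper growth exponent $q$, the theory of relaxed minimizers in~\cite{GK24} requires $q<d/(d-1)$. The exponent $q=2$ of~\eqref{eq:growth2} is outside this range in every dimension.

We show that the volumetric growth needs no restriction at all. Let $G\colon\R\to[0,\infty]$ be convex with $G(t)\ge|t|-1$, and let $f\colon\Sym\to[0,\infty]$ be a Borel function such that, for some $m,M>0$,
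\begin{equation}\label{eq:growth}
m\bigl(G(\tr A)+|\dev A|\bigr)-M\le f(A)\le M\bigl(1+G(\tr A)+|\dev A|\bigr).
\end{equation}
We treat two cases together. In the \emph{compressible case} $G$ is finite on some open interval and $X:=\Sym$. In the \emph{incompressible case} $G$ is finite exactly at $0$ and $X:=\SD$.

With $\LD(\Omega):=\{u\in\BD(\Omega):Eu\ll\Leb\}$, the relaxation of $\F$ is
\[
\F_*[u,\Omega]:=\inf\Bigl\{\liminf_{h\to\infty}\F[u_h,\Omega]:\ (u_h)\subset\LD(\Omega),\ u_h\to u\text{ in }\LL^1\Bigr\}.
\]
Under~\eqref{eq:growth2} this is the functional studied in~\cite{KR}. We call $u$ a \emph{local minimizer} of $\F_*$ if $\F_*[u,\Omega]$ is finite and $\F_*[u,\Omega]\le\F_*[v,\Omega]$ whenever $\supp(u-v)\Subset\Omega$. A \emph{recovery sequence} is a sequence as above with $\F[u_h,\Omega]\to\F_*[u,\Omega]$.

Let $V(B):=\sqrt{1+|B|^2}-1$. A strain $A_0\in X$ is \emph{stable} if it has a neighbourhood in $X$ on which $f$ is finite and of class $\CC^2$, and there is $\ell>0$ such that
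\begin{equation}\label{eq:stable}
\int_{\R^d}f(A+\E\psi)-f(A)\dd x\ge\ell\int_{\R^d}V(\E\psi)\dd x
\end{equation}
for all $A$ in that neighbourhood and all compactly supported $\psi\in\LD(\R^d)$. This is strong symmetric-quasiconvexity, imposed only near $A_0$. For the von Mises law in~\eqref{eq:hencky}, every strain strictly below the yield limit is stable. We therefore call
\[
\Omega_u:=\Bigl\{x\in\Omega:\ \lim_{r\downarrow0}r^{-d}|Eu-A\Leb|(B(x,r))=0\text{ for some stable }A\Bigr\}
\]
the \emph{elastic zone} of $u\in\BD(\Omega)$. It contains almost every point at which the density $\E u$ of $Eu$ is stable. Our first result is the following.

\begin{theorem}\label{thm:main}
Let $f$ be a Borel function satisfying~\eqref{eq:growth} and let $u$ be a local minimizer of $\F_*$. Then:
\begin{enumerate}
\item the set $\Omega_u$ is open, and $u\in\CC^{1,\alpha}_{\mathrm{loc}}(\Omega_u;\R^d)$ for every $\alpha\in(0,1)$;
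\item in $\Omega_u$ the map $u$ is a weak solution of $\div Df(\E u)=0$, or, in the incompressible case, locally of $\div Df(\E u)=\nabla\pi$ for some pressure $\pi$;
\item every recovery sequence satisfies $\E u_h\to\E u$ and $f(\E u_h)\to f(\E u)$ strongly in $\LL^1_{\mathrm{loc}}(\Omega_u)$.
\end{enumerate}
If in addition $f\in\CC^2(X)$ and $f-\ell V$ is symmetric-quasiconvex on $X$ for some $\ell>0$, then $\Leb(\Omega\setminus\Omega_u)=0$.
\end{theorem}

\begin{remark}
Away from the stable strains, assertions (1)--(3) assume nothing about $f$ beyond~\eqref{eq:growth}, not even continuity. They apply to multi-well energies, to exponential volumetric growth and to constraints such as $a\le\div u\le b$. If $f$ is smooth on the set of stable strains, then (1), (2) and the usual Schauder bootstrap give $u\in\CC^\infty(\Omega_u;\R^d)$.

One cannot allow $\ell=0$ in~\eqref{eq:stable}, even if $D^2f(A_0)$ is positive definite and~\eqref{eq:stable} is then required at $A_0$. Indeed, let $f\ge0$ vanish at two non-degenerate wells $0$ and $a\odot b$. Let $u(x)=k(b\cdot x)a$, where $k'$ is the indicator function of a dense open set of small measure. Then $u$ has zero energy, but it is not $\CC^1$ near any Lebesgue point with strain $0$.
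\end{remark}

The usual proofs of partial regularity meet two obstacles here. First, multiplication by a cut-off function destroys the integrability of $G(\div u)$. In~\cite{JS,KR} this is repaired with Bogovskii's operator, which leaves an additive constant in the divergence. That constant is harmless for $G(t)=t^2$, but not for general $G$. We absorb it into the comparison map, so that the divergence of each competitor is exactly a convex combination of admissible divergences. Second, no Euler--Lagrange system is available to linearize, since a small smooth variation may have infinite energy. We therefore work with energy comparisons alone, applied to an excess which also records the oscillations and concentrations of the recovery sequence. The indirect blow-up scheme goes back to~\cite{Evans,EG}, the localization in strain space to~\cite{AG,AF}, and recovery sequences are used for regularity in~\cite{GK24}.

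Our second result concerns the explicit functional
\begin{equation}\label{eq:Fbar}
\overline\F[u,\Omega]:=\int_\Omega f(\E u)\dd x+\int_\Omega f^\#_{\dev}\Bigl(\frac{\mathrm dE^su}{\mathrm d|E^su|}\Bigr)\dd|E^su|
\end{equation}
on the Temam--Strang space $\UU(\Omega):=\{u\in\BD(\Omega):\div u\in\LL^2(\Omega)\}$. Here $E^su$ is the singular part of $Eu$, and $f^\#_{\dev}(D)$ is the upper limit of $f(tD')/t$ as $t\to\infty$ and $D'\to D$ in $\SD$. Local minimizers of $\overline\F$ are defined as above, with competitors in $\UU(\Omega)$.

\begin{theorem}\label{thm:U}
Let $f$ be continuous and symmetric-quasiconvex, assume~\eqref{eq:growth2}, and let $u\in\UU(\Omega)$ be a local minimizer of $\overline\F$. Then assertions \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main} hold. If $f$ is of class $\CC^2$ and $f-\ell V$ is symmetric-quasiconvex for some $\ell>0$, then $u$ is locally $\CC^{1,\alpha}$, for all $\alpha<1$, on an open set of full measure.
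\end{theorem}

This carries Gmeineder's theorem~\cite{Gm} over to the growth conditions of Hencky plasticity. In~\cite{KR} the identity $\F_*=\overline\F$ is proved under an additional subcritical lower bound on $f$. We use neither that bound nor the identity.

\begin{remark}
Both theorems are interior results. They say nothing about points with unstable strain, such as those of a perfectly plastic zone, and they give no bound on the Hausdorff dimension of $\Omega\setminus\Omega_u$.
\end{remark}

\section{Preliminaries}

We write $B_r$ for a ball of radius $r$ whose centre is understood, and $\LD_c(\Omega)$ for the maps in $\LD(\Omega)$ with compact support. Note that $\int\E\psi\dd x=0$ for such maps. Constants $c,C>0$ may change from line to line.

\subsection{Auxiliary functions}
Fix an exponent $1<s<d/(d-1)$, so that $s<2$, and set $V_s(y):=\min\{|y|^2,|y|^s\}$. The function $V$ is convex and
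\[
c\min\{|B|^2,|B|\}\le V(B)\le\min\{|B|^2,|B|\}\le V_s(B).
\]
We use without comment that $V(B+B')\le2V(B)+2V(B')$, that $V_s(y+y')\le4V_s(y)+4V_s(y')$, and that $V_s(ty)\le t^2V_s(y)$ for $t\ge1$.

\subsection{Function spaces}
The following facts can be found in~\cite{Temam,FS}. The embedding $\BD(B_1)\subset\LL^s(B_1;\R^d)$ is compact. For $w\in\BD(B_1)$ there is a rigid motion $R$ with $\|w-R\|_{\LL^s}\le C|Ew|(B_1)$ (Poincar\'e's inequality). If $Ew\in\LL^2$, there is one with $\|w-R\|_{\WW^{1,2}}\le C\|\E w\|_{\LL^2}$ (Korn's inequality). We also use the distributional identity
\begin{equation}\label{eq:laplace}
\Delta w=2\div Ew-\nabla\tr Ew.
\end{equation}

\begin{lemma}[Compactness]\label{lem:compact}
Let $0<\lambda_j\to0$ and let $v_j\in\LD(B_1)$ satisfy $\fint_{B_1}V(\lambda_j\E v_j)\dd x\le2\lambda_j^2$. After subtracting rigid motions and passing to a subsequence, $v_j\to v$ in $\LL^1_{\mathrm{loc}}$, where $v\in\WW^{1,2}_{\mathrm{loc}}(B_1;\R^d)$, $\|\E v\|_{\LL^2(B_1)}\le C(d)$, and
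\begin{equation}\label{eq:compact}
\lambda_j^{-2}\int_{B_t}V_s\bigl(\lambda_j(v_j-v)\bigr)\dd x\to0\qquad\text{for every }t<1.
\end{equation}
\end{lemma}

\begin{proof}
Write $\E v_j=b_j+c_j$, where $b_j$ is the restriction of $\E v_j$ to $\{\lambda_j|\E v_j|\le1\}$. Then $\|b_j\|_{\LL^2}\le C$ and $\|c_j\|_{\LL^1}\le C\lambda_j$. By Poincar\'e's inequality we may assume that $(v_j)$ is bounded in $\LL^1$.

For a matrix field $b$ on $B_1$, extended by zero, let $Tb:=\Gamma*(2\div b-\nabla\tr b)$, where $\Gamma$ is the fundamental solution of $\Delta$. The kernel of $T$ is bounded by $C|x-y|^{1-d}$. Hence $T$ is compact on $\LL^2(B_1)$ and bounded from $\LL^1(B_1)$ to $\LL^s(B_1)$. By~\eqref{eq:laplace} the maps $k_j:=v_j-Tb_j-Tc_j$ are harmonic in $B_1$, and they are bounded in $\LL^1$. So, along a subsequence, $Tb_j+k_j$ converges in $\LL^2_{\mathrm{loc}}$ to some $v$, and $\E v$ is the weak $\LL^2$-limit of $(b_j)$. The left-hand side of~\eqref{eq:compact} is at most
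\[
4\int_{B_t}|Tb_j+k_j-v|^2\dd x+4\lambda_j^{s-2}\int_{B_t}|Tc_j|^s\dd x\le o(1)+C\lambda_j^{2s-2}.\qedhere
\]
\end{proof}

\subsection{The divergence equation}
We need Bogovskii's theorem in the following form, see~\cite[Section~III.3]{Galdi}.

\begin{theorem}[Bogovskii]\label{thm:bog}
On a bounded connected Lipschitz domain $D$ there is a linear operator $\mathcal B_D$, bounded from $\LL^p(D)$ to $\WW^{1,p}_0(D;\R^d)$ for every $1<p<\infty$, such that $\div\mathcal B_Dg=g-\fint_Dg\dd x$.
\end{theorem}

Given two balls $B_\rho\subset B_t$ with centre $x_0$ and $t/2\le\rho<t$, we always write
\[
S:=B_t\setminus\overline{B_\rho},\qquad\tau:=(t-\rho)/t.
\]
We let $\eta$ be the Lipschitz function which equals $1$ on $B_\rho$, vanishes outside $B_t$, and is affine in $|x-x_0|$ on $S$. For $y\in\BD(B_t)$ we define
\[
\xi(y):=\frac{\int\eta\,\mathrm d(\tr Ey)}{d\int\eta\dd x}=-\frac{\int\nabla\eta\cdot y\dd x}{d\int\eta\dd x}.
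\]
The linear functional $\xi$ is continuous under $\LL^1$-convergence, and
\begin{equation}\label{eq:xi}
\xi(x-x_0)=1,\qquad|\xi(y)|\le Ct^{-d}|Ey|(B_t)
\end{equation}
with $C$ independent of $\tau$. Moreover $\xi(y)=0$ if $\div y=0$. So if $Ey$ takes values in $X$, then $\xi(y)\,\mathrm{Id}\in X$ in both of our cases.

There are $C$ and $N\geq 2$, depending only on $d$ and $s$, and a linear operator $\mathcal B\colon\LL^p(S)\to\WW^{1,p}_0(S;\R^d)$, $p\in\{s,2\}$, such that
\begin{equation}\label{eq:bog}
\int_S|\nabla\mathcal Bg|^p\dd x\le C\tau^{2-N}\int_S|g|^p\dd x,\qquad\div\mathcal Bg=g\quad\text{if }\int_Sg\dd x=0.
\end{equation}
To see this, scale to $t=1$. Let $\Theta$ be the radial map of $S$ onto $D:=B_2\setminus\overline{B_1}$ which is increasing and affine in the radius. The derivatives $\nabla\Theta$, $\nabla^2\Theta$ and $\nabla(\Theta^{-1})$ are bounded by $C/\tau$. By the Piola identity we may take
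\[
\mathcal Bg:=(\operatorname{cof}\nabla\Theta)^T\,(\mathcal B_D\tilde g)\circ\Theta,\qquad\tilde g:=(g/\det\nabla\Theta)\circ\Theta^{-1}.
\]

\begin{lemma}[Cut-off]\label{lem:cut}
Let $y\in\LD(B_t)$ satisfy $\xi(y)=0$. Then there is $\psi\in\LD(\R^d)$, vanishing outside $B_t$, such that $\psi=y$ in $B_\rho$, $\div\psi=\eta\div y$ in $B_t$, and
\[
\int_SV(\E\psi)\dd x\le C\int_SV(\E y)\dd x+C\tau^{-N}\int_SV_s(y/t)\dd x.
\]
\end{lemma}

\begin{proof}
The function $g:=\nabla\eta\cdot y\in\LL^s(S)$ has mean zero. Set $\psi:=\eta y-\mathcal Bg$, with both terms extended by zero. Only the estimate needs proof. Let $g_1$ be the restriction of $g$ to $\{|g|\le1\}$ and $g_2:=g-g_1$. By~\eqref{eq:bog},
\[
\int_SV(\E\mathcal Bg)\dd x\le2\int_S|\nabla\mathcal Bg_1|^2+|\nabla\mathcal Bg_2|^s\dd x\le C\tau^{2-N}\int_SV_s(g)\dd x.
\]
Both $V_s(g)$ and $V(\nabla\eta\odot y)$ are at most $\tau^{-2}V_s(y/t)$. Since $\E\psi=\eta\E y+\nabla\eta\odot y-\E\mathcal Bg$, the claim follows.
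\end{proof}

We always apply Lemma~\ref{lem:cut} to a difference $y=v-w$. The divergences of $w+\psi$ and $v-\psi$ are then pointwise convex combinations of $\div v$ and $\div w$. Hence, for every convex $G\ge0$,
\begin{equation}\label{eq:convex}
G(\div(w+\psi))+G(\div(v-\psi))\le G(\div v)+G(\div w).
\end{equation}

We also recall the interior estimate for the linearized problem.

\begin{lemma}\label{lem:linear}
Let $Q$ be a quadratic form on $X$ with $|Q(B)|\le\Lambda|B|^2$. Assume that $\int Q(\E\phi)\dd x\ge\frac\ell2\int|\E\phi|^2\dd x$ for all $\phi\in\CC_c^\infty(B_1;\R^d)$ with $\E\phi\in X$. Let $v\in\WW^{1,2}_{\mathrm{loc}}(B_1;\R^d)$ satisfy $\E v\in X$ and $\int Q(\E v,\E\phi)\dd x=0$ for all such $\phi$, where $Q(\cdot,\cdot)$ is the polar form. Then $v$ is smooth and
\[
\sup_{B_{1/2}}|\nabla\E v|\le C(d,\ell,\Lambda)\|\E v\|_{\LL^2(B_1)}.
\]
\end{lemma}

\begin{proof}
By mollification, both hypotheses extend to compactly supported $\phi\in\WW^{1,2}$ with $\E\phi\in X$. For $B_\rho\subset B_t\Subset B_1$ take $\phi=\eta v$ in the compressible case and $\phi=\eta v-\mathcal B(\nabla\eta\cdot v)$ in the incompressible case. Then
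\[
\frac\ell2\int_{B_\rho}|\E v|^2\dd x\le\int_SQ(\E\phi-\E v,\E\phi)\dd x\le C\int_S|\E v|^2+\tau^{-N}t^{-2}|v|^2\dd x.
\]
Hole-filling (as in Lemma~\ref{lem:cacc} below) and Korn's inequality give $\|\nabla v\|_{\LL^2(B_{r/2})}\le Cr^{-1}\|v\|_{\LL^2(B_r)}$ for all balls $B_r\Subset B_1$. Apply this repeatedly to the derivatives of mollifications of $v$, after subtracting a rigid motion, and use Sobolev's embedding.
\end{proof}

\subsection{Generalized convexity}
A continuous function $g\colon X\to\R$ is \emph{symmetric-quasiconvex on $X$} if $\int g(A+\E\phi)-g(A)\dd x\ge0$ for all $A\in X$ and all $\phi\in\CC_c^\infty(\R^d;\R^d)$ with $\E\phi\in X$. If $f$ is differentiable at $A$ along $X$, we write
\[
f_A(B):=f(A+B)-f(A)-Df(A)B,\qquad B\in X.
\]

\begin{lemma}\label{lem:stable}
Let $f$ satisfy~\eqref{eq:growth} and be of class $\CC^2$ near $A_0$ in $X$. Then $A_0$ is stable in each of the following cases:
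\begin{enumerate}
\item $D^2f(A_0)$ is positive definite and $f_{A_0}\ge\ell V$ on $X$ for some $\ell>0$;
\item $D^2f(A_0)$ is positive definite and $f$ is convex;
\item $f$ is finite and continuous on $X$, and $f-\ell V$ is symmetric-quasiconvex on $X$ for some $\ell>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In cases (1) and (2), Taylor's formula gives $\delta>0$ such that $f_A(B)\ge cV(B)$ for $|A-A_0|\le\delta$ and $|B|\le\delta$. In case (2) this extends to all $B$ by convexity along rays. In case (1) we have $f_A(B)\ge\ell V(B)-o(1)(1+|B|)$ as $A\to A_0$, and the error can be absorbed for $|B|>\delta$. Integrating $f_A(\E\psi)\ge cV(\E\psi)$ gives~\eqref{eq:stable}.

In case (3), the pointwise bound just proved applies to $V$ in place of $f$. This gives~\eqref{eq:stable} for smooth $\psi$, with a smaller constant. Now let $\psi\in\LD_c(\R^d)$ make the left-hand side of~\eqref{eq:stable} finite, and let $\psi_\epsilon$ be its mollifications. By Jensen's inequality, $G(\tr A+\div\psi_\epsilon)$ is bounded by the mollification of $G(\tr A+\div\psi)\in\LL^1_{\mathrm{loc}}$. So $f(A+\E\psi_\epsilon)$ is locally equi-integrable, and we may let $\epsilon\downarrow0$.
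\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We call $(u_h)\subset\LD(\Omega)$ \emph{almost minimizing} in $\Omega$ if $\sup_h\F[u_h,\Omega]<\infty$ and there are $\varepsilon_h\to0$ with
\begin{equation}\label{eq:almost}
\F[u_h,\Omega]\le\F[u_h+\psi,\Omega]+\varepsilon_h\qquad\text{for all }\psi\in\LD_c(\Omega).
\end{equation}
By~\eqref{eq:growth} the strains of such a sequence are bounded in $\LL^1$ and take values in $X$. Theorem~\ref{thm:main} will follow from the next statement.

\begin{proposition}[$\varepsilon$-regularity]\label{prop:eps}
Let $A_0$ be stable and $\alpha\in(0,1)$. There is $\varepsilon>0$ with the following property. Let $(u_h)$ be almost minimizing in $\Omega$, let $u_h\to u$ in $\LL^1$, and suppose that
\[
|Eu-A_0\Leb|(B(x_0,r))\le\varepsilon r^d
\]
for some ball $B(x_0,r)\Subset\Omega$. Then in $B(x_0,r/4)$ the map $u$ is locally $\CC^{1,\alpha}$, all values of $\E u$ are stable, and the equation in \textup{(2)} and the convergences in \textup{(3)} of Theorem~\ref{thm:main} hold.
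\end{proposition}

The proof has three parts. Lemma~\ref{lem:cacc} turns the smallness of $Eu-A_0\Leb$ into the smallness of an excess of the whole sequence. Lemma~\ref{lem:blow} identifies blow-up limits and shows that the convergence to them is strong. Lemma~\ref{lem:decay} deduces the decay of the excess, which is then iterated.

Fix a stable $A_0$. Choose $\delta>0$ so that $\{A\in X:|A-A_0|\le3\delta\}$ lies in the interior of the neighbourhood from the definition of stability. The function $G$ is bounded on the traces of these matrices, say by $\gamma_*$. Replacing $G$ by $\max\{G-\gamma_*,0\}$ and enlarging $M$ preserves convexity and~\eqref{eq:growth}. So from now on we assume that
\begin{equation}\label{eq:Gzero}
G(\tr A)=0\qquad\text{for }A\in X,\ |A-A_0|\le3\delta.
\end{equation}
Set $W_A(B):=V(B)+G(\tr(A+B))$. For $A,B\in X$ with $|A-A_0|\le2\delta$ we have
\begin{equation}\label{eq:bounds}
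|f_A(B)|\le CW_A(B),\qquad mG(\tr(A+B))\le f_A(B)+CV(B).
\end{equation}
For $|B|\le\delta$ this follows from~\eqref{eq:Gzero} and Taylor's formula. For $|B|>\delta$ it follows from~\eqref{eq:growth}, because then $1+|B|\le CV(B)$. Below, constants may depend on $d,s,f,G,A_0,\delta,\ell$, but not on the sequence or on the ball.

The \emph{excess} of an almost minimizing sequence is
\[
\Phi(x,r,A):=\limsup_{h\to\infty}\fint_{B(x,r)}V(\E u_h-A)+G(\div u_h)\dd y.
\]

\begin{lemma}[Caccioppoli estimate]\label{lem:cacc}
There is $\gamma_0>0$ such that the following holds. If $(u_h)$ is almost minimizing with $\LL^1$-limit $u$, $B(x_0,r)\Subset\Omega$, and
\[
\gamma:=r^{-d}|Eu-A_0\Leb|(B(x_0,r))\le\gamma_0,
\]
then $\Phi(x_0,r/2,A_0)\le C\gamma^s$.
\end{lemma}

\begin{proof}
We may assume $x_0=0$ and $r=1$. Choose an affine map $a$ with $\E a=A_0$ and $\|u-a\|_{\LL^s(B_1)}\le C\gamma$. By compactness, $u_h\to u$ in $\LL^s(B_1)$. Fix $1/2\le\rho<t\le1$ and set
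\[
\xi_h:=\xi(u_h-a),\qquad A_h:=A_0+\xi_h\mathrm{Id},\qquad y_h:=u_h-a-\xi_hx.
\]
By~\eqref{eq:xi}, $\xi(y_h)=0$ and $\lim_h|\xi_h|=|\xi(u-a)|\le C\gamma$. So, if $\gamma_0$ is small, then $|\xi_h|\le1$ and $|A_h-A_0|\le2\delta$ for large $h$.

Let $\psi_h$ be the cut-off of $y_h$ from Lemma~\ref{lem:cut}. By that lemma, \eqref{eq:convex}, \eqref{eq:Gzero} and~\eqref{eq:bounds}, the integrals over $S$ of $|f_{A_h}(\E y_h)|$, $|f_{A_h}(\E\psi_h)|$ and $|f_{A_h}(\E y_h-\E\psi_h)|$ are all bounded by $CR_h$, where
\[
R_h:=\int_SW_{A_h}(\E y_h)\dd x+\tau^{-N}\int_S|y_h|^s\dd x+\varepsilon_h.
\]
The map $u_h-\psi_h$ has strain $A_h$ in $B_\rho$. Comparing it with $u_h$ in~\eqref{eq:almost} gives
\[
\int_{B_\rho}f_{A_h}(\E y_h)\dd x\le CR_h.
\]
Testing~\eqref{eq:stable} at $A_h$ with $\psi_h$ then gives
\[
\ell\int_{B_\rho}V(\E y_h)\dd x\le\int_{B_\rho}f_{A_h}(\E y_h)\dd x+\int_Sf_{A_h}(\E\psi_h)\dd x\le CR_h.
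\]
By the second inequality in~\eqref{eq:bounds} it follows that $\int_{B_\rho}W_{A_h}(\E y_h)\dd x\le CR_h$.

Let $e_h(\rho):=\int_{B_\rho}V(\E u_h-A_0)+G(\div u_h)\dd x$. Passing from $A_h$ back to $A_0$, we obtain
\[
e_h(\rho)\le C\bigl(e_h(t)-e_h(\rho)\bigr)+C\tau^{-N}\bigl(\|u_h-a\|_{\LL^s(B_1)}^s+|\xi_h|^s\bigr)+C\varepsilon_h.
\]
Now use Widman's hole-filling device: add $Ce_h(\rho)$ to both sides and divide by $C+1$. The bounded function $e:=\limsup_he_h$ then satisfies
\[
e(\rho)\le\frac C{C+1}\,e(t)+C'(t-\rho)^{-N}\gamma^s\qquad\text{for }1/2\le\rho<t\le1.
\]
The standard iteration along radii with geometrically decreasing gaps~\cite[Lemma~6.1]{Giusti} yields $e(1/2)\le C\gamma^s$.
\end{proof}

For the blow-up, let $0<\lambda_j\to0$ and let $A_j\in X$ satisfy $|A_j-A_0|\le\delta$. Define on $X$
\begin{gather*}
f_j(B):=\lambda_j^{-2}f_{A_j}(\lambda_jB),\qquad V_j(B):=\lambda_j^{-2}V(\lambda_jB),\\
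G_j(B):=\lambda_j^{-2}G(\tr(A_j+\lambda_jB)).
\end{gather*}

\begin{lemma}[Blow-up]\label{lem:blow}
There is a constant $C_0$ such that the following holds. Let $v_j\in\LD(B_1)$ satisfy $\E v_j\in X$, $\fint_{B_1}(V_j+G_j)(\E v_j)\dd x\le2$, and
\begin{equation}\label{eq:almostj}
\int_{B_1}f_j(\E v_j)\dd x\le\int_{B_1}f_j(\E v_j+\E\psi)\dd x+\frac1j
\end{equation}
for all $\psi\in\LD_c(B_1)$ with $\E\psi\in X$. After subtracting rigid motions and passing to a subsequence, $(v_j)$ converges in $\LL^1_{\mathrm{loc}}$ to a smooth map $v$ with $|\nabla\E v|\le C_0$ on $B_{1/2}$, and
\begin{equation}\label{eq:strong}
\int_{B_{1/2}}V_j(\E v_j-\E v)+G_j(\E v_j)\dd x\to0.
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be given by Lemma~\ref{lem:compact}; then $\E v\in X$. We may assume $A_j\to A_\infty$. Set $Q(B):=\frac12D^2f(A_\infty)[B,B]$. On each bounded subset of $X$ we have $f_j\to Q$ uniformly, and $G_j=0$ for large $j$. Moreover, by~\eqref{eq:bounds},
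\begin{equation}\label{eq:boundsj}
V_j(B)\le|B|^2,\qquad|f_j|\le C(V_j+G_j),\qquad mG_j\le f_j+CV_j.
\end{equation}
Along a subsequence, the functions
\[
(V_j+G_j)(\E v_j)+|\E v|^2,\qquad f_j(\E v_j),\qquad V_j(\E v_j-\E v)
\]
converge weakly* to finite measures $\mu$, $\nu$ and $\omega$ on $B_1$, respectively. The last two functions are bounded in modulus by a multiple of the first. Hence the integrals of all three converge over any ball compactly contained in $B_1$ whose boundary is $\mu$-null. We call such balls \emph{admissible}.

\textit{Step 1: Two comparison inequalities.} Let $B_\rho\subset B_t$ be admissible balls with centre $z$ and $t/2\le\rho<t$. Let $w$ be smooth on $\overline{B_t}$, with $\E w\in X$ and $\xi(v-w)=0$. Set
\[
R:=\mu(S)+\int_S|\E w|^2\dd x+\tau^{-N}t^{-2}\int_S|v-w|^2\dd x.
\]
We claim that
\begin{equation}\label{eq:upper}
\nu(B_\rho)\le\int_{B_\rho}Q(\E w)\dd x+CR
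\end{equation}
and, if $w$ is affine with $\E w=P$, that
\begin{equation}\label{eq:lower}
\nu(B_\rho)\ge|B_\rho|Q(P)+\frac\ell2\omega(B_\rho)-\ell\int_{B_\rho}|\E v-P|^2\dd x-CR.
\end{equation}

Let $w_j:=w+\xi(v_j-w)(x-z)$. Then $w_j\to w$ in $\CC^1$, $\E w_j\in X$ and $\xi(v_j-w_j)=0$. Let $\lambda_j\psi_j$ be the cut-off of $\lambda_j(v_j-w_j)$. Lemma~\ref{lem:cut} and~\eqref{eq:compact} give
\[
\limsup_{j\to\infty}\int_SV_j(\E\psi_j)\dd x\le CR.
\]
For large $j$ we have $G_j(\E w_j)=0$. So by~\eqref{eq:convex} both $G_j(\E v_j-\E\psi_j)$ and $G_j(\E w_j+\E\psi_j)$ are at most $G_j(\E v_j)$. Using~\eqref{eq:boundsj} we find
\[
\limsup_{j\to\infty}\int_S|f_j(\E v_j)|+|f_j(\E v_j-\E\psi_j)|+|f_j(\E w_j+\E\psi_j)|+|f_j(\E w_j)|\dd x\le CR.
\]
Since $v_j-\psi_j=w_j$ in $B_\rho$, inequality~\eqref{eq:upper} follows from~\eqref{eq:almostj} with $\psi=-\psi_j$.

If $w$ is affine, we test~\eqref{eq:stable} at $A_j+\lambda_j\E w_j$ with $\lambda_j\psi_j$. For large $j$ this gives
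\begin{align*}
\int_{B_t}f_j(\E w_j+\E\psi_j)-f_j(\E w_j)\dd x&\ge\ell\int_{B_\rho}V_j(\E v_j-\E w_j)\dd x\\
&\ge\int_{B_\rho}\frac\ell2V_j(\E v_j-\E v)-\ell|\E v-\E w_j|^2\dd x.
\end{align*}
Since $w_j+\psi_j=v_j$ in $B_\rho$, we obtain~\eqref{eq:lower}.

\textit{Step 2: Lower bound.} We show that the measure
\[
\sigma:=\nu-Q(\E v)\Leb-\frac\ell2\omega
\]
is non-negative. Fix $\tau\in(0,1/2)$ and $\zeta\in\CC_c(B_1;[0,1])$. Let $t$ be small and $\rho:=(1-\tau)t$. By Fubini's theorem, $B(z,\rho)$ and $B(z,t)$ are admissible for almost every $z\in\supp\zeta$. Let $P_0$ be the mean of $\E v$ over $B(z,t)$ and
\[
O(z,t):=\int_{B(z,t)}|\E v-P_0|^2\dd x.
\]
Korn's inequality provides an affine map $a$ with $\E a=P_0$ and $\int_{B(z,t)}|v-a|^2\dd x\le Ct^2O(z,t)$. Set $w:=a+\xi(v-a)(x-z)$ and $P:=\E w$. By~\eqref{eq:xi}, $\xi(v-w)=0$ and
\[
\int_{B(z,t)}|\E v-P|^2+t^{-2}|v-w|^2\dd x\le CO(z,t).
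\]
Insert this in~\eqref{eq:lower}, and use $|\E v|^2\Leb\le\mu$ together with
\[
|Q(P)-Q(\E v)|\le\tau|\E v|^2+C\tau^{-1}|\E v-P|^2.
\]
The result is
\[
\sigma(B(z,\rho))\ge-C\mu\bigl(B(z,t)\setminus B(z,\rho)\bigr)-\tau\mu(B(z,t))-C\tau^{-N}O(z,t).
\]
Multiply by $\zeta(z)/|B_\rho|$ and integrate in $z$. With $\E v$ extended by zero, Fubini's theorem gives
\[
\int\Bigl(\fint_{B(x,\rho)}\zeta\dd z\Bigr)\dd\sigma(x)\ge-C\tau\mu(B_1)-C\tau^{-N}\sup_{|e|\le2t}\|\E v(\cdot+e)-\E v\|_{\LL^2}^2.
\]
Letting first $t\downarrow0$ and then $\tau\downarrow0$ yields $\int\zeta\dd\sigma\ge0$.

\textit{Step 3: Upper bound.} Now let $B_\rho\subset B_t$ be admissible and concentric with $B_1$. Let $\phi\in\CC_c^\infty(B_\rho;\R^d)$ satisfy $\E\phi\in X$; then $\xi(\phi)=0$. With $v_\epsilon$ a mollification of $v$, we apply~\eqref{eq:upper} to
\[
w:=v_\epsilon+\phi+\xi(v-v_\epsilon)x.
\]
As $\epsilon\downarrow0$ these maps converge to $v+\phi$ in $\WW^{1,2}(B_t)$, and $\phi=0$ on $S$. Hence
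\[
\nu(B_\rho)\le\int_{B_\rho}Q(\E v+\E\phi)\dd x+C\mu(S).
\]
Let $t\downarrow\rho$ through admissible radii. Together with Step~2 this gives
\[
\int_{B_\rho}Q(\E v)\dd x+\frac\ell2\omega(B_\rho)\le\nu(B_\rho)\le\int_{B_\rho}Q(\E v+\E\phi)\dd x.
\]
The choice $\phi=0$ shows that
\begin{equation}\label{eq:nodefect}
\omega(B_\rho)=0,\qquad\nu(B_\rho)=\int_{B_\rho}Q(\E v)\dd x.
\end{equation}
Varying $\phi$ and $\rho$ shows that $v$ solves the linear system of Lemma~\ref{lem:linear} in $B_1$. The ellipticity assumption of that lemma follows by testing~\eqref{eq:stable} at $A_\infty$ with $\epsilon\phi$ and letting $\epsilon\downarrow0$. So $v$ is smooth and $|\nabla\E v|\le C_0$ on $B_{1/2}$.

\textit{Step 4: The volumetric term.} Fix an admissible $B_\rho$ as in Step~3 with $\rho>1/2$. By~\eqref{eq:nodefect}, $V_j(\E v_j-\E v)\to0$ in $\LL^1(B_\rho)$. Thus $\E v_j\to\E v$ in measure on $B_\rho$, and $V_j(\E v_j)$ is equi-integrable there. The sets $Z_j:=\{x\in B_\rho:\lambda_j|\E v_j(x)|>\delta\}$ satisfy $|Z_j|\to0$. On $B_\rho\setminus Z_j$ we have $G_j(\E v_j)=0$ and so $|f_j(\E v_j)|\le CV_j(\E v_j)$. By Vitali's theorem,
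\[
\int_{B_\rho\setminus Z_j}f_j(\E v_j)\dd x\to\int_{B_\rho}Q(\E v)\dd x=\nu(B_\rho).
\]
Therefore $\int_{Z_j}f_j(\E v_j)\dd x\to0$, and~\eqref{eq:boundsj} gives
\[
m\int_{B_\rho}G_j(\E v_j)\dd x\le\int_{Z_j}(f_j+CV_j)(\E v_j)\dd x\to0.
\]
This proves~\eqref{eq:strong}.
\end{proof}

Let $\varrho_r$ be a standard mollifier supported in $B(0,r)$, and set $C_1:=8C_0^2+1$.

\begin{lemma}[Excess decay]\label{lem:decay}
For each $\theta\in(0,1/2)$ there are $\lambda_0,C_\theta>0$ such that the following holds. Let $(u_h)$ be almost minimizing with $\LL^1$-limit $u$, let $B(x,r)\Subset\Omega$, and let $A\in X$ with $|A-A_0|\le\delta$. If $\Phi(x,r,A)\le\lambda^2$ for some $\lambda\in(0,\lambda_0]$, then $A':=(\varrho_{\theta r}*Eu)(x)\in X$ satisfies
\[
|A'-A|\le C_\theta\lambda,\qquad\Phi(x,\theta r,A')\le C_1\theta^2\lambda^2.
\]
\end{lemma}

\begin{proof}
We have $A'=\lim_h(\varrho_{\theta r}*\E u_h)(x)$. So Jensen's inequality gives $V(A'-A)\le C\theta^{-d}\lambda^2$, which is the first estimate if $\lambda_0$ is small.

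Suppose that the second estimate fails for every $\lambda_0$. Then there are counterexamples $(u^j_h)_h$, $x_j$, $r_j$, $A_j$, $A_j'$, $\lambda_j$ with $\lambda_j\to0$. Put $P_j:=(A'_j-A_j)/\lambda_j$ and
\[
v_j(y):=\frac{u^j_{h(j)}(x_j+r_jy)-r_jA_jy}{\lambda_jr_j},\qquad y\in B_1=B(0,1).
\]
We choose $h(j)$ large, along a subsequence which realizes the upper limit $\Phi(x_j,\theta r_j,A_j')$. Then $(v_j)$ satisfies the hypotheses of Lemma~\ref{lem:blow}, and
\begin{equation}\label{eq:contra}
\bigl|P_j-(\varrho_\theta*\E v_j)(0)\bigr|\le\frac1j,\qquad\fint_{B_\theta}V_j(\E v_j-P_j)+G_j(\E v_j)\dd y>C_1\theta^2.
\end{equation}
Let $v$ be the limit from Lemma~\ref{lem:blow}. Then $P_j\to P:=(\varrho_\theta*\E v)(0)$, and $|\E v-P|\le2C_0\theta$ on $B_\theta$. By~\eqref{eq:strong}, the upper limit of the mean value in~\eqref{eq:contra} is at most $2\fint_{B_\theta}|\E v-P|^2\dd y\le8C_0^2\theta^2$. This contradicts the choice of $C_1$.
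\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eps}]
Write $B:=B(x_0,r/4)$.

\textit{Step 1: H\"older continuity.} Fix $\theta\in(0,1/2)$ with $C_1\theta^2\le\theta^{2\alpha}$, and let $r_k:=\theta^kr/4$. If $\varepsilon\le\gamma_0$, Lemma~\ref{lem:cacc} gives $\Phi(x,r_0,A_0)\le\lambda^2:=C\varepsilon^s$ for all $x\in B$. Take $\varepsilon$ so small that also $\lambda\le\lambda_0$ and $C_\theta\lambda\le(1-\theta^\alpha)\delta$. Starting from $A_0(x):=A_0$, Lemma~\ref{lem:decay} yields inductively matrices $A_k(x)\in X$ with $|A_k(x)-A_0|\le\delta$ and
\begin{equation}\label{eq:iterate}
\Phi(x,r_k,A_k(x))\le\theta^{2\alpha k}\lambda^2,\qquad|A_{k+1}(x)-A_k(x)|\le C_\theta\theta^{\alpha k}\lambda.
\end{equation}
By lower semicontinuity of the total variation and Jensen's inequality,
\begin{equation}\label{eq:campanato}
\frac{|Eu-A_k(x)\Leb|(B(x,r_k))}{|B(x,r_k)|}\le\limsup_{h\to\infty}\fint_{B(x,r_k)}|\E u_h-A_k(x)|\dd y\le C\theta^{\alpha k}\lambda.
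\end{equation}
Thus $|Eu|$ has bounded upper density at every point of $B$, so it is absolutely continuous there. By Campanato's criterion $\E u\in\CC^{0,\alpha}_{\mathrm{loc}}(B)$. Moreover $\E u(x)=\lim_kA_k(x)$, so $|\E u-A_0|\le\delta$ in $B$, and these strains are stable. The identity~\eqref{eq:laplace} and Schauder's estimate give $u\in\CC^{1,\alpha}_{\mathrm{loc}}(B;\R^d)$.

\textit{Step 2: Strong convergence.} Let $\varpi$ be a weak* limit in $B$ of a subsequence of $|\E u_h-\E u|+G(\div u_h)$. By~\eqref{eq:iterate}, \eqref{eq:campanato} and the continuity of $\E u$, we have $\varpi(B(x,r_k))=o(r_k^d)$ for every $x\in B$. So $\varpi$ has density zero everywhere, and hence $\varpi=0$. That is,
\begin{equation}\label{eq:L1}
|\E u_h-\E u|+G(\div u_h)\to0\quad\text{in }\LL^1_{\mathrm{loc}}(B).
\end{equation}
By~\eqref{eq:bounds}, for $A,A'\in X$ with $|A-A_0|\le2\delta$,
\begin{equation}\label{eq:cont}
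|f(A')-f(A)|\le C\bigl(|A'-A|+G(\tr A')\bigr).
\end{equation}
Therefore $f(\E u_h)\to f(\E u)$ in $\LL^1_{\mathrm{loc}}(B)$.

\textit{Step 3: The equation.} Let $B_\rho\subset B_t\Subset B$ be centred at $x_0$. Let $\phi\in\CC_c^\infty(B_\rho;\R^d)$ satisfy $\E\phi\in X$ and $|\E\phi|\le\delta$. Put $w_h:=u+\phi+\xi(u_h-u)(x-x_0)$, and let $\psi_h$ be the cut-off of $u_h-w_h$. By~\eqref{eq:L1} and Lemma~\ref{lem:cut}, $\E\psi_h\to0$ in $\LL^1(S)$. Hence $\E(u_h-\psi_h)\to\E u+\E\phi$ in $\LL^1(B_t)$. For large $h$, \eqref{eq:convex} and~\eqref{eq:Gzero} give $G(\div(u_h-\psi_h))\le G(\div u_h)$. So by~\eqref{eq:cont} we may pass to the limit in~\eqref{eq:almost} and obtain
\[
\int_{B_t}f(\E u)\dd x\le\int_{B_t}f(\E u+\E\phi)\dd x.
\]
Consequently $\int Df(\E u)\E\phi\dd x=0$ for all $\phi\in\CC_c^\infty(B;\R^d)$ with $\E\phi\in X$. This is the asserted equation; in the incompressible case the pressure is given by de Rham's lemma.
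\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A recovery sequence $(u_h)$ exists by a diagonal argument. After discarding finitely many terms, every recovery sequence is almost minimizing in each open set $\Omega'\Subset\Omega$. Otherwise there would be $\beta>0$ and, along a subsequence, $\psi_h\in\LD_c(\Omega')$ with
\[
\F[u_h+\psi_h,\Omega]\le\F[u_h,\Omega]-\beta.
\]
Then $(\E\psi_h)$ is bounded in $\LL^1$. As the $\psi_h$ vanish outside $\Omega'$, a subsequence converges in $\LL^1$ to some $\psi$ supported in $\overline{\Omega'}$. Hence $\F_*[u+\psi,\Omega]\le\F_*[u,\Omega]-\beta$, contrary to minimality.

At every point of $\Omega_u$, and for every $\alpha$, the hypothesis of Proposition~\ref{prop:eps} holds for small $r$. This proves (1)--(3). Under the additional assumptions every strain in $X$ is stable, by Lemma~\ref{lem:stable}(3). Then $\Omega_u$ has full measure by the differentiation theorem for measures.
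\end{proof}

\begin{remark}
Let $\Omega$ be a Lipschitz domain and let $g\in\LD(\Omega)$ have finite energy. Any minimizing sequence of $\F$ among the maps in $\LD(\Omega)$ with the same trace as $g$ is almost minimizing, and it has an $\LL^1$-convergent subsequence. So the Dirichlet problem always has generalized solutions, and Proposition~\ref{prop:eps} applies to each of them.
\end{remark}

\section{Regularity in the Temam--Strang space}

Here we prove Theorem~\ref{thm:U}, so $G(t)=t^2$. It is enough to show that the mollifications of a local minimizer of $\overline\F$ are almost minimizing.

For a matrix-valued measure $\mu=g\Leb+\mu^s$ write $\langle\mu\rangle:=\sqrt{1+|g|^2}\,\Leb+|\mu^s|$. A sequence $(u_h)$ converges \emph{area-strictly} to $u$ in $\UU(D)$ if $u_h\to u$ in $\LL^1$, $\div u_h\to\div u$ in $\LL^2$, and the masses $|Eu_h|(D)$, $\langle Eu_h\rangle(D)$ and $\langle\dev Eu_h\rangle(D)$ converge to those of $u$. We use the following theorem from~\cite{JS}, in the form recorded in~\cite[Section~2]{KR}.

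\begin{theorem}[Jesenko--Schmidt]\label{thm:JS}
Let $D$ be a bounded Lipschitz domain. Let $f$ be continuous, satisfy~\eqref{eq:growth2}, and be convex along all directions $a\odot b$. Then $\overline\F[\,\cdot\,,D]$ is continuous under area-strict convergence in $\UU(D)$.
\end{theorem}

Symmetric-quasiconvex functions have the convexity property required here.

\begin{lemma}\label{lem:moll}
Let $f$ and $u$ be as in Theorem~\ref{thm:U}, and let $B_\rho\Subset\Omega$ be a ball with $|Eu|(\partial B_\rho)=0$. Then $u_h:=\varrho_{1/h}*u$, for large $h$, is an almost minimizing sequence in $B_\rho$.
\end{lemma}

\begin{proof}
By Jensen's inequality and lower semicontinuity, $u_h\to u$ area-strictly in $\UU(B_\rho)$. So $\F[u_h,B_\rho]\to\overline\F[u,B_\rho]$ by Theorem~\ref{thm:JS}.

Choose $t\in(\rho,2\rho]$ with $B_t\Subset\Omega$. Let $g_h:=\nabla\eta\cdot(u_h-u)$, let $m_h$ be its mean over $S$, and set
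\[
v_h:=u+\eta(u_h-u)-\mathcal B(g_h-m_h).
\]
Then $v_h=u_h$ in $B_\rho$ and $v_h=u$ outside $B_t$. Also
\[
\div v_h=(1-\eta)\div u+\eta\div u_h+m_h\mathbf 1_S,
\]
so $v_h\in\UU(\Omega)$. Since $u_h\to u$ in $\LL^s(B_t)$, we have $m_h\to0$ and $\mathcal B(g_h-m_h)\to0$ in $\WW^{1,s}$. The upper bound in~\eqref{eq:growth2} therefore gives
\[
\limsup_{h\to\infty}\overline\F[v_h,S]\le C\Bigl(|S|+|Eu|(\overline S)+\int_S(\div u)^2\dd x\Bigr)=:\beta(t).
\]
Note that $\beta(t)\to0$ as $t\downarrow\rho$.

Let $\psi\in\LD_c(B_\rho)$ be such that $\F[u_h+\psi,B_\rho]$ is finite. Then $v_h+\psi\in\UU(\Omega)$. Its singular strain $(1-\eta)E^su$ vanishes on $\overline{B_\rho}$ and equals $E^su$ outside $B_t$. By the minimality of $u$ and since $f\ge0$,
\[
\overline\F[u,B_\rho]\le\overline\F[u,B_t]\le\F[u_h+\psi,B_\rho]+\overline\F[v_h,S].
\]
Taking the infimum over $\psi$, we arrive at
\[
\limsup_{h\to\infty}\Bigl(\F[u_h,B_\rho]-\inf_{\psi\in\LD_c(B_\rho)}\F[u_h+\psi,B_\rho]\Bigr)\le\beta(t).
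\]
The left-hand side does not depend on $t$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
Each point of $\Omega_u$ is the centre of a ball as in Lemma~\ref{lem:moll}. Proposition~\ref{prop:eps}, applied in that ball, gives assertions (1) and (2). If $f$ is of class $\CC^2$ and $f-\ell V$ is symmetric-quasiconvex, then all strains are stable by Lemma~\ref{lem:stable}(3). Hence $\Leb(\Omega\setminus\Omega_u)=0$.
\end{proof}

\end{document}
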